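\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pui}{L\{\{X\}\}}

\begin{document}

\title{Integral bases via counting truncated Puiseux expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem behind the integral basis algorithm of
B\"ohm, Decker, Laplagne, and Pfister: for a branch of a plane curve in
characteristic zero, certain products of minimal polynomials of truncated
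Puiseux expansions have the largest valuation possible in their degree. The
proof is a single count. If a truncation has $l$ conjugates, then at most
$\lfloor d/l\rfloor$ roots of a polynomial of degree $d$ begin with it, and the
products in question attain this bound for all truncations at once. A closed
formula for the denominators of the integral basis comes with the argument. We
also give direct proofs of the steps which lead from the branches to the
normalization of the curve.
\end{abstract}

\keywords{Normalization, integral basis, plane curve singularity, Puiseux series}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $f\in K[X,Y]$ be irreducible and
monic of degree $n$ in $Y$, and let
\[
A=K[x,y]=K[X,Y]/\langle f\rangle .
\]
The \emph{normalization} $\overline A$ is the integral closure of $K[x]$ in the
function field $K(x)[y]$. An \emph{integral basis} is a basis of $\overline A$
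as a $K[x]$-module.

The algorithm of \citet{BDLP} finds such a basis one singularity at a time. At
the origin, say, it splits off the \emph{branches} of $f$, which are
irreducible factors $g\in K[[X]][Y]$, computes an integral basis for each of
them, and merges the results. The problem for a branch is the following. Given
a root $\gamma$ of $g$ in the field of Puiseux series and an integer
$d<\deg_Y g$, find a polynomial $p_d\in K[X][Y]$, monic of degree $d$ in $Y$,
for which the order of $p_d(X,\gamma)$ is maximal. The main theorem of
\citet[Section 7.5]{BDLP} asserts that their Algorithm~6,
\texttt{IntegralBasisElement}, solves this problem. The algorithm returns a
product of minimal polynomials of truncations of $\gamma$.

In this paper, we prove that theorem by counting roots. For a competing
polynomial $q$, let $N_q(t)$ be the number of its roots which agree with
$\gamma$ in all terms of exponent less than $t$. The order of $q(X,\gamma)$ is
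at most the integral of $N_q$. If the corresponding truncation of $\gamma$ has
$l(t)$ conjugates, then $N_q(t)\le\lfloor d/l(t)\rfloor$ by symmetry. For
$p_d$, both inequalities are equalities.

Let us compare this with earlier work. The proof in \citet{BDLP} starts from a
maximality result of the type proved by \citet{vanHoeij94}, descends to
$K[X][Y]$ by means of traces, reduces to polynomials whose roots are
truncations, and then uses two exchange arguments on irreducible factors. The
other closely related result is the theorem of \citet{Okutsu} on divisor
polynomials over local fields, on which the algorithms of \citet{Stainsby} and
\citet{PW} rely. Its proof, as given by \citet[Theorem 2.15]{GMN}, uses best
approximations of $\gamma$ in each degree, a Taylor estimate, ramification
theory for the divisibility of the degrees, a comparison lemma, and an induction
by division with remainder. To apply it here, one must also identify the
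truncations as best approximations. None of these steps is needed below.
Okutsu's theorem, however, also covers wild ramification, which our argument
does not.

Using the Galois group to compare distances between roots is a familiar idea;
see \citet[Lemma 2.12]{GMN} and \citet{Moraes}. In those comparisons, one
averages over the group and obtains a bound proportional to $\deg q$. What we
add is to count separately for each $t$. The count is an integer, so it may be
rounded down, and this makes the bound sharp in every degree. The resulting
formula has the shape of Legendre's formula for the exponent of a prime in $d!$,
and of its generalizations in the theory of integer-valued polynomials (see
\citet{Amice}, \citet{Bhargava}).

The paper is organized as follows. In Section~\ref{sec:puiseux}, we fix our
notation and relate valuations to integrality. Section~\ref{sec:branch} contains
the main theorem and its proof. In Sections~\ref{sec:merge} and~\ref{sec:local},
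we merge the bases for the branches and pass to $\overline A$. These two
sections follow the constructions of \citet{BDLP}, and are included so that the
whole route to an integral basis is proved here. Apart from basic commutative
algebra, we use only the Newton-Puiseux theorem and Hensel's lemma. We do not
discuss how to compute Puiseux expansions and factors to a given precision.

\section{Puiseux Series, Truncations, and Integrality}\label{sec:puiseux}

Throughout, degrees of polynomials and the word monic refer to $Y$, and we write
$q(\gamma)$ for $q(X,\gamma)$.

\subsection{Truncations and Conjugates}

Let $L$ be an algebraic closure of $K$. The Newton-Puiseux theorem states that
\[
\Pui=\bigcup_{k\ge1}L((X^{1/k}))
\]
is an algebraically closed field (see \citet[Lecture 12]{Abhyankar}). For
$\eta\in\Pui$, let $\upsilon(\eta)$ be its order in $X$. For a real number $t$,
let $\eta^{<t}$ be the finite sum of the terms of $\eta$ of exponent less than
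$t$. Thus
\[
\upsilon(\eta-\eta')\ge t\iff \eta^{<t}=\eta'^{<t}.
\]
Series which are integral over $K[[X]]$ have non-negative order, since
$\upsilon$ is a valuation.

Let $G$ be the group of automorphisms of $\Pui$ of the form
\[
\sum a_sX^s\longmapsto\sum\chi(s)\,\tau(a_s)X^s,
\]
where $\tau\in\Gal(L/K)$ and $\chi:\Q/\Z\to L^*$ is a homomorphism. These maps
act term by term. Hence, \emph{$G$ preserves $\upsilon$ and commutes with
truncation}. Since there is an injective $\chi$, the fixed field of $G$ is
$K((X))$. Consequently, if $\eta$ is algebraic over $K((X))$, then its minimal
polynomial is $\prod_{\eta'\in G\eta}(Y-\eta')$. We call the $\eta'$ the
\emph{conjugates} of $\eta$. If $\eta$ is a finite sum of terms with
non-negative exponents, then so are the coefficients of this product, which
therefore lies in $K[X][Y]$.

\subsection{Valuations and Integral Bases}

Let $g\in K[[X]][Y]$ be square-free and monic of degree $m\ge1$, and let
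$\Gamma\subset\Pui$ be its set of roots. Write $B_g=K[[X]][Y]/\langle g\rangle$,
and let $\overline{B_g}$ be the integral closure of $K[[X]]$ in
$K((X))[Y]/\langle g\rangle$. An \emph{integral basis for $g$} is a
$K[[X]]$-basis of $\overline{B_g}$. We represent residue classes by polynomials
of degree less than $m$ whenever we speak of their degree. For
$q\in\Pui[Y]$, set
\[
\upsilon_g(q)=\min_{\gamma\in\Gamma}\upsilon(q(\gamma)).
\]
If $g$ is irreducible and $q\in K((X))[Y]$, then all values
$\upsilon(q(\gamma))$ coincide, because $\Gamma$ is a single orbit.

The next two facts are standard (compare \citet[Sections 4 and 5]{BDLP} and
\citet[Section 1]{Stainsby}).

\begin{lemma}\label{lem:integral}
A polynomial $q\in K((X))[Y]$ represents an element of $\overline{B_g}$ iff
$\upsilon_g(q)\ge0$.
\end{lemma}

\begin{proof}
If the class of $q$ is integral, then so is each $q(\gamma)$, and
$\upsilon_g(q)\ge0$. Conversely, if $\upsilon_g(q)\ge0$, then the coefficients
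of $h(Z)=\prod_{\gamma\in\Gamma}(Z-q(\gamma))$ are $G$-invariant and of
non-negative order, so they lie in $K[[X]]$. As $h(q)$ vanishes on $\Gamma$, it
is divisible by $g$.
\end{proof}

\begin{lemma}\label{lem:basis}
For $0\le d<m$, let $p_d$ maximize $\upsilon_g$ among the monic polynomials of
degree $d$ in $K((X))[Y]$, and set $e_d=\lfloor\upsilon_g(p_d)\rfloor$. Then the
$p_d/X^{e_d}$ form an integral basis for $g$.
\end{lemma}

\begin{proof}
These elements are linearly independent, and integral by
Lemma~\ref{lem:integral}. Let $q\in\overline{B_g}$ have degree $d$ and leading
coefficient $c$. Then
\[
0\le\upsilon_g(q)=\upsilon(c)+\upsilon_g(q/c)\le\upsilon(c)+\upsilon_g(p_d).
\]
Since $\upsilon(c)$ is an integer, $cX^{e_d}\in K[[X]]$. So $cp_d$ is a
$K[[X]]$-multiple of $p_d/X^{e_d}$, and induction on $d$ applies to $q-cp_d$.
\end{proof}

\section{Integral Bases for the Branches}\label{sec:branch}

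In this section, $g\in K[[X]][Y]$ is monic and irreducible of degree $m$, and
$\gamma$ is one of its roots. We do not require $\gamma(0)=0$.

\subsection{The Numerators}

For $t\ge0$, let $l(t)$ be the number of conjugates of $\gamma^{<t}$. For
$s\le t$, the stabilizer of $\gamma^{<t}$ is contained in that of $\gamma^{<s}$,
so $l(s)$ divides $l(t)$. Moreover, $l(t)$ is the number of distinct series
among the truncations $\gamma'^{<t}$, $\gamma'\in\Gamma$. Let
$t_1<\dots<t_\nu$ be the orders of the differences of distinct roots of $g$, and
put $t_0=0$. Then there are integers
\[
1=l_0\mid l_1\mid\dots\mid l_\nu=m
\]
such that $l(t)=1$ for $t\le t_1$, $l(t)=l_i$ for $t_i<t\le t_{i+1}$, and
$l(t)=m$ for $t>t_\nu$. For a Weierstrass polynomial $g$, the $t_i$ are the
extended characteristic exponents of \citet{BDLP}.

\begin{definition}
For $0\le i<\nu$, let $\varphi_i\in K[X][Y]$ be the minimal polynomial of
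$\gamma^{<t_{i+1}}$ over $K((X))$. It has degree $l_i$. For $0\le d<m$, write
$d$ in mixed radix form,
\[
d=\sum_{i=0}^{\nu-1}u_il_i,\qquad 0\le u_i<l_{i+1}/l_i,
\]
and set $p_d=\varphi_0^{u_0}\cdots\varphi_{\nu-1}^{u_{\nu-1}}$. This polynomial
is monic of degree $d$.
\end{definition}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $0\le d<m$. For every monic $q\in K((X))[Y]$ of degree $d$,
\[
\upsilon_g(q)\;\le\;\upsilon_g(p_d)\;=\;
\sum_{i=0}^{\nu-1}(t_{i+1}-t_i)\Bigl\lfloor\frac{d}{l_i}\Bigr\rfloor .
\]
\end{theorem}

\begin{proof}
For a monic $h\in K((X))[Y]$ of degree less than $m$ and for $t>0$, let $N_h(t)$
be the number of roots $\eta$ of $h$, with multiplicity, such that
$\eta^{<t}=\gamma^{<t}$. A root $\eta$ is counted precisely when
$t\le\upsilon(\gamma-\eta)$. Hence,
\begin{equation}\label{eq:integral}
\upsilon(h(\gamma))=\sum_\eta\upsilon(\gamma-\eta)\le\int_0^\infty N_h(t)\,dt .
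\end{equation}
Equality holds if $h\in K[[X]][Y]$, since then no $\upsilon(\gamma-\eta)$ is
negative.

The group $G$ permutes the roots of $h$, preserving multiplicities, and commutes
with truncation. So each of the $l(t)$ conjugates of $\gamma^{<t}$ is the
truncation of exactly $N_h(t)$ roots of $h$. Therefore,
\begin{equation}\label{eq:count}
N_h(t)\le\Bigl\lfloor\frac{\deg h}{l(t)}\Bigr\rfloor ,
\end{equation}
and $N_h(t)=\deg h/l(t)$ if every root of $h$ truncates to a conjugate of
$\gamma^{<t}$.

Let $t_j<t\le t_{j+1}$. For $i\ge j$, the roots of $\varphi_i$ are the
conjugates of $\gamma^{<t_{i+1}}$, and they all truncate to conjugates of
$\gamma^{<t}$. Thus $N_{\varphi_i}(t)=l_i/l_j$, and
\[
N_{p_d}(t)\ge\sum_{i\ge j}u_i\frac{l_i}{l_j}
=\Bigl\lfloor\frac{d}{l_j}\Bigr\rfloor .
\]
For $t>t_\nu$, the bound in \eqref{eq:count} is zero. We conclude that
\[
N_q(t)\le\lfloor d/l(t)\rfloor=N_{p_d}(t)\quad\text{for all }t>0,
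\]
and the theorem follows from \eqref{eq:integral}.
\end{proof}

\begin{corollary}\label{cor:branch}
The $p_d/X^{e_d}$, $0\le d<m$, form an integral basis for $g$, where $e_d$ is
the integer part of the sum in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Combine the theorem with Lemma~\ref{lem:basis}.
\end{proof}

We now recall the algorithm \texttt{IntegralBasisElement}. Its input consists of
an integer $1\le d<m$ and the roots of $g$, known up to and including the
exponent $t_\nu$. It performs the following steps:
\begin{enumerate}
\item Form the set $M$ of the truncations $\gamma'^{<t_\nu}$,
$\gamma'\in\Gamma$, and the product $p=\prod_{\rho\in M}(Y-\rho)$.
\item Divide with remainder: $d=u\,|M|+\overline d$.
\item If $\overline d=0$, return $p^u$. Otherwise, return $p^u$ times the output
of the algorithm for $\overline d$ and $M$.
\end{enumerate}

\begin{corollary}[B\"ohm, Decker, Laplagne, Pfister]
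The algorithm returns a monic polynomial of degree $d$ in $K[X][Y]$ which
maximizes $\upsilon_g$ among all such polynomials.
\end{corollary}

\begin{proof}
We have $p=\varphi_{\nu-1}$ and $u=u_{\nu-1}$. The differences of distinct
elements of $M$ have the orders $t_1,\dots,t_{\nu-1}$. So the polynomials
attached to $p$ in place of $g$ are $\varphi_0,\dots,\varphi_{\nu-2}$. By
induction on $\nu$, the output is $p_d$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
The polynomial $g=(Y^2+2X^2-X^3)^2-8X^2Y^2\in\Q[X,Y]$ has the four conjugate
roots $\pm\sqrt2X\pm X^{3/2}$. Here, $t_1=1$, $t_2=3/2$, $\varphi_0=Y$, and
$\varphi_1=Y^2-2X^2$. The maximal valuation in degree $d$ is
$d+\frac12\lfloor d/2\rfloor$, which gives the integral basis
\[
\Bigl\{1,\ \frac YX,\ \frac{Y^2-2X^2}{X^2},\ \frac{Y(Y^2-2X^2)}{X^3}\Bigr\}.
\]
\end{example}

\begin{remark}
The bound of Theorem~\ref{thm:main} persists for monic $q\in\Pui[Y]$ of degree
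$d$, with the pigeonhole principle taking the place of symmetry. Put $D_0=\Pui$.
For $1\le j\le\nu$, there are $l_j$ disjoint discs
$\{\eta\mid\upsilon(\eta-\gamma')>t_j\}$, $\gamma'\in\Gamma$, and $G$ permutes
them transitively. So each disc of level $j-1$ contains $l_j/l_{j-1}$ discs of
level $j$. Successively choose $D_j\subset D_{j-1}$ with as few roots of $q$ as
possible. Then $D_j$ contains at most $d/l_j$ of these roots. Taking for
$\gamma$ the root of $g$ in $D_\nu$, we get \eqref{eq:count} for $q$, and
\eqref{eq:integral} yields the bound.
\end{remark}

\section{Merging the Bases for the Branches}\label{sec:merge}

Let $g=g_1\cdots g_r$ be the decomposition of a square-free monic polynomial
$g\in K[[X]][Y]$ of degree $m$ into monic irreducible factors, and set
$h_i=g/g_i$. The next result is from \citet[Section 7.6]{BDLP}. The use of
multipliers goes back to Ore and Okutsu (see \citet{Stainsby}, \citet{PW}).

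\begin{proposition}\label{prop:merge}
For each $i$, let $\mathcal B_i$ be an integral basis for $g_i$, and let
$\beta_i\in K[[X]][Y]$ be such that $c_i=\upsilon_{g_i}(\beta_ih_i)$ is an
integer. Set $z_i=\beta_ih_i/X^{c_i}$. Then
$z_1\mathcal B_1\cup\dots\cup z_r\mathcal B_r$ is an integral basis for $g$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem over $K((X))$ and Lemma~\ref{lem:integral}, we
have $\overline{B_g}=\prod_i\overline{B_{g_i}}$. The element $z_i$ is zero
modulo $g_j$ for $j\ne i$. Modulo $g_i$, both $z_i$ and its inverse have
valuation zero, so $z_i$ is a unit of $\overline{B_{g_i}}$. Hence,
$z_i\mathcal B_i$ is a basis of the $i$th factor.
\end{proof}

Multipliers always exist: if $k$ is the denominator of $\upsilon_{g_i}(h_i)$,
take $\beta_i=h_i^{k-1}$.

\begin{lemma}\label{lem:triangular}
Row operations over $K[[X]]$ turn any integral basis for $g$ into one of
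\emph{monic triangular type}, that is, into a basis
$\{p_d/X^{e_d}\mid0\le d<m\}$ with $p_d\in K[[X]][Y]$ monic of degree $d$ and
$0=e_0\le\dots\le e_{m-1}$.
\end{lemma}

\begin{proof}
An echelon form gives a basis $b_d=p_d/X^{e_d}$, with $p_d\in K((X))[Y]$ monic
of degree $d$ and $e_d\in\Z$. The elements of $\overline{B_g}$ of degree at most
$d$ are spanned by $b_0,\dots,b_d$. In particular, $b_0=1$. For $d\ge1$, we get
$e_{d-1}\le e_d$ from $Yb_{d-1}\in\overline{B_g}$. Then
$(Yp_{d-1}-p_d)/X^{e_{d-1}}$ is integral and of degree less than $d$. By
induction, it lies in $X^{-e_{d-1}}K[[X]][Y]$, so that $p_d\in K[[X]][Y]$.
\end{proof}

\begin{remark}
Finite precision suffices. Let $g_Y=\partial g/\partial Y$ and
$E=\lfloor\max_{\gamma\in\Gamma}\upsilon(g_Y(\gamma))\rfloor$. For $\deg q<m$,
Lagrange's formula
\[
q=\sum_{\gamma\in\Gamma}\frac{q(\gamma)}{g_Y(\gamma)}\cdot\frac{g}{Y-\gamma}
\]
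shows that $X^E\overline{B_g}\subset B_g$. The same holds for each $g_i$, whose
constant $E$ is no larger. So the exponents in Corollary~\ref{cor:branch} are at
most $E$ for every $g_i$. With $c=\max c_i$, altering the $g_i$ by multiples of
$X^{E+c+1}$ thus alters the elements in Proposition~\ref{prop:merge} only by
elements of $XB_g$. By Nakayama's lemma, they remain a basis.
\end{remark}

\section{Local Contributions and the Normalization}\label{sec:local}

We return to $A=K[X,Y]/\langle f\rangle$. Let $P$ be a maximal ideal of $A$. The
\emph{minimal local contribution} to $\overline A$ at $P$ is the ring
$A\subset A'\subset\overline A$ with $A'_P=\overline A_P$ and $A'_Q=A_Q$ for all
primes $Q\ne P$. It is unique, being determined by its localizations. We allow
$P$ to be non-rational, and to share its $X$-coordinate with other
singularities.

Let $\pi$ generate $P\cap K[X]$, let $\alpha\in L$ be a root of $\pi$, and embed
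$K[X]$ in $R=K(\alpha)[[T]]$ via $X\mapsto\alpha+T$. Then $\pi$ has order one in
$T$, so the order of any polynomial is the multiplicity of $\pi$ in it. It
follows that
\begin{equation}\label{eq:completion}
K[X,1/\pi]\cap R=K[X]\quad\text{and}\quad
K[X]/\langle\pi^N\rangle=R/\langle\pi^N\rangle\ \text{ for all }N,
\end{equation}
the latter by comparing dimensions over $K$. The previous sections apply to $R$
in place of $K[[X]]$, and we may use powers of $\pi$ as denominators.

Modulo $\pi$, the ideal $P$ is generated by a monic irreducible factor $\psi$ of
$f(\alpha,Y)\in K(\alpha)[Y]$. Hensel's lemma states that a factorization of $f$
modulo $T$ into two coprime monic polynomials lifts to a factorization into
monic polynomials over $R$ (see \citet[Lecture 12]{Abhyankar}). So we may write
\[
f=f_0\widetilde f\in R[Y],
\]
where, modulo $\pi$, the factor $\widetilde f$ is a power of $\psi$, and $f_0$
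is prime to $\psi$. Let $m_0$ and $m$ be the degrees of $f_0$ and
$\widetilde f$. The irreducible factors of $\widetilde f$ are the branches of
$f$ at $P$.

\begin{proposition}\label{prop:local}
Let $\{p_d/\pi^{e_d}\mid0\le d<m\}$ be an integral basis for $\widetilde f$ of
monic triangular type. Choose monic polynomials
$\overline f_0,\overline p_d\in K[X][Y]$ congruent to $f_0,p_d$ modulo
$\pi^{e_{m-1}}$, and of the same degrees. Then
\[
\mathcal B=\Bigl\{1,Y,\dots,Y^{m_0-1},\
\frac{\overline f_0\,\overline p_0}{\pi^{e_0}},\dots,
\frac{\overline f_0\,\overline p_{m-1}}{\pi^{e_{m-1}}}\Bigr\}
\]
represents a $K[x]$-basis of the minimal local contribution to $\overline A$
at $P$.
\end{proposition}

\begin{proof}
Let $A'$ be the $K[x]$-span of $\mathcal B$. We regard $A[1/\pi]$ as a subring
of $B_f[1/\pi]$, and proceed in three steps.

\emph{Step 1}: The resultant of $f_0$ and $\widetilde f$ is a unit of $R$, so
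$B_f=B_{f_0}\times B_{\widetilde f}$. Consider the ring
$S=B_{f_0}\times\overline{B_{\widetilde f}}$. The $Y^i$, $i<m_0$, project to a
basis of the first factor. Since $f_0$ is zero in the first factor and a unit in
the second, these $Y^i$ and the $f_0p_d/\pi^{e_d}$ form an $R$-basis of $S$,
with one element in each degree less than $n$. Passing to $\mathcal B$ changes
each basis element by an element of $B_f\subset S$ of lower degree. Hence,
$\mathcal B$ is an $R$-basis of $S$ as well.

\emph{Step 2}: The numerators in $\mathcal B$ are monic of degrees
$0,\dots,n-1$, so $\mathcal B$ is also a $K[X,1/\pi]$-basis of $A[1/\pi]$.
Comparing coordinates and using \eqref{eq:completion}, we get
\[
A'=A[1/\pi]\cap S,\qquad\text{and likewise}\qquad A=A[1/\pi]\cap B_f .
\]
Thus $A'$ is a ring containing $A$. It is finite over $K[x]$, so
$A'\subset\overline A$.

\emph{Step 3}: Let $N=e_{m-1}+1$, and choose $s\in K[X][Y]$ congruent to
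$\widetilde f$ modulo $\pi^N$. Both $\pi^N$ and $\widetilde f$ multiply $S$ into
$B_f$. Hence, $\pi^N$ and $s$ multiply $A'$ into $A$. As $P$ is the only prime
containing $\pi$ and $s$, we have $A'_Q=A_Q$ for $Q\ne P$.

Now let $a\in\overline A$. Choose $c\in K[X]$ prime to $\pi$ and $k\ge1$ with
$\pi^kca\in A$, and choose $w\in K[X][Y]$ congruent to $f_0$ modulo $\pi^k$.
Since $ca$ is integral, $f_0ca\in0\times\overline{B_{\widetilde f}}\subset S$.
Furthermore, $(w-f_0)ca\in B_f$. So $wca\in A[1/\pi]\cap S=A'$. As
$wc\notin P$, this proves that $A'_P=\overline A_P$.
\end{proof}

\begin{corollary}
For each of the finitely many $P\in\Sing(A)$, apply Corollary~\ref{cor:branch}
to the branches at $P$, and then Proposition~\ref{prop:merge},
Lemma~\ref{lem:triangular}, and Proposition~\ref{prop:local}. The resulting sets
$\mathcal B$, together with $1,y,\dots,y^{n-1}$, generate $\overline A$ over
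$K[x]$. An echelon form of these generators is an integral basis.
\end{corollary}

\begin{proof}
The span is an $A$-submodule of $\overline A$ containing $A$. It agrees with
$\overline A$ at each singular maximal ideal by Proposition~\ref{prop:local},
and at every other maximal ideal because regular local rings are normal.
\end{proof}

\begin{example}
The curve defined by $f=(Y^2-2)^2+X^5\in\Q[X,Y]$, which is also treated in
\citet[Section 7.8]{BDLP}, is singular only at $P=\langle x,y^2-2\rangle$. There
is one branch, with $t_1=0$, $t_2=5/2$, $\varphi_0=Y$, and $\varphi_1=Y^2-2$.
The maximal valuation in degree $d$ is $\frac52\lfloor d/2\rfloor$. So
\[
\Bigl\{1,\ y,\ \frac{y^2-2}{x^2},\ \frac{y(y^2-2)}{x^2}\Bigr\}
\]
is an integral basis for $\overline A$ over $\Q[x]$.
\end{example}

\end{document}
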